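\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newcommand{\Z}{\mathbb{Z}}

\title[A short proof of the structure theorem for exponential equations]
{A short proof of the structure theorem for exponential equations in
acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{exponential equations, acylindrical actions, relatively hyperbolic
groups, elliptic and loxodromic elements}
\subjclass[2010]{Primary 20F65, 20F70; Secondary 20F67.}

\begin{document}

\begin{abstract}
Bier and Bogopolski proved that an exponential equation over a group acting
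acylindrically on a hyperbolic space splits, after a finite case distinction,
into independent elliptic equations and loxodromic equations over virtually
cyclic subgroups. We give a short direct proof. It examines one vertex of a
polygon in the given space and uses no hyperbolically embedded subgroups. The
same induction gives their refinement for relatively hyperbolic groups.
\end{abstract}

\maketitle

\section{Introduction}

Exponential equations entered algorithmic group theory with the work of
Myasnikov, Nikolaev and Ushakov~\cite{MNU} on knapsack problems. Their solution
sets were described by Lohrey~\cite{Lohrey} for hyperbolic groups, and by
Figelius, Lohrey and Zetzsche~\cite{FLZ} for amalgams and HNN extensions over
finite subgroups. For groups acting acylindrically on hyperbolic spaces, Bier and
Bogopolski estimated the size of solutions in~\cite{BB1} and proved a structure
theorem in~\cite{BB}. The purpose of this note is to simplify the proof of that
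theorem.

\begin{definition}
Let $G$ be a group. An {\it exponential equation} over $G$ has the form
\begin{equation}\label{eq1}
a_1g_1^{x_1}a_2g_2^{x_2}\dots a_ng_n^{x_n}=1
\end{equation}
with {\it coefficients} $a_i,g_i\in G$ and distinct integer variables $x_i$. We
call $g_i$ the {\it base} of $x_i$. Equations with no variable in common are
{\it independent}.
\end{definition}

\begin{definition}
Given an isometric action of $G$, equation~\eqref{eq1} is {\it loxodromic} if
all its bases are loxodromic, and {\it elliptic} if all its bases are elliptic.
An equation $ag^x=1$ whose base has finite order is {\it finitary}.
\end{definition}

The next two statements are Theorems A and B of~\cite{BB}. In them, $E_G(g)$ is
the maximal virtually cyclic subgroup containing a loxodromic element $g$, and a
{\it system} is a finite conjunction of exponential equations.

\begin{thmA}
Suppose that $G$ acts acylindrically on a hyperbolic space $S$. Then
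equation~\eqref{eq1} is equivalent to a finite disjunction of systems of pairwise
independent equations, each of which is either elliptic, or loxodromic and over
$E_G(g_\ell)$ for some loxodromic $g_\ell\in\{g_1,\dots,g_n\}$.
\end{thmA}

For a relatively hyperbolic group, the action considered is the one on the
relative Cayley graph (see subsection~2.4).

\begin{thmB}
Suppose that $G$ is hyperbolic relative to a collection of subgroups
$\{H_\lambda\}_{\lambda\in\Lambda}$. Then equation~\eqref{eq1} is equivalent to a
finite disjunction of systems of pairwise independent equations, each of which is
over $E_G(g_\ell)$ for some loxodromic $g_\ell\in\{g_1,\dots,g_n\}$, or over some
$H_\lambda$, or finitary.
\end{thmB}

We allow the empty disjunction when~\eqref{eq1} has no solutions. It can be
replaced by the elliptic and finitary equation $a\cdot 1^{x_1}=1$, since in that
case $a=a_1\cdots a_n\neq 1$.

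As in~\cite{BB}, one obtains a description of the solution set. A subset of
$\Z^m$ is {\it $\Z$-semilinear} if it is a finite union of cosets of subgroups.

\begin{corC}
In the situation of Theorem~A, list the variables with loxodromic bases first.
Then the solution set of~\eqref{eq1} is a finite union of sets $N_i\times M_i$,
where $N_i$ is $\Z$-semilinear and $M_i$ is the solution set of a system of
independent elliptic equations in the remaining variables. In the situation of
Theorem~B, each of these elliptic equations can be taken finitary or over some
$H_\lambda$.
\end{corC}

The proof of Theorem~A in~\cite{BB} first changes the action. It embeds the
elementary subgroups hyperbolically by~\cite[Theorem 6.8]{DGO}, and builds a new
acylindrical Cayley graph by~\cite[Theorem 5.4]{Osin2} and the proof
of~\cite[Theorem 1.4]{Osin2}. It then cuts a cycle along a non-crossing partition,
bounds the chords by~\cite[Proposition 4.14]{DGO}, and returns to the original
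action.

Our proof needs none of these steps. A solution of~\eqref{eq1} gives a closed
polygon in $S$. If all its loxodromic sides are long, then the two sides at a
vertex farthest from the base point run close together for a long time. By
acylindricity, the elliptic part between them then takes one of finitely many
values, and the two sides can be merged. If some side is short, it takes one of
finitely many values itself. Either way one equation splits off and the polygon
loses a side. Besides the facts needed to state Theorem~A, we quote only the
stability of quasi-geodesics.

Several ingredients have precedents. Treating the elliptic factors as
coefficients of bounded length is an idea from~\cite{BB}. Case distinctions over
reduction steps, as in Lemma~\ref{step}, are used for HNN extensions
in~\cite{FLZ,FL}. Lemma~\ref{period} is a standard pigeonhole argument;
compare~\cite[Proposition 6]{BF} and the periodicity theorem of~\cite{Bog}.
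Proposition~\ref{polygon} is a version of the big powers lemma of
Baumslag~\cite{Baumslag} and Olshanskii~\cite{Olsh} (see
also~\cite[Proposition 1.1]{KM}), in which the coefficients range over a bounded,
possibly infinite, set. Passing to a farthest vertex is a familiar device in
hyperbolic geometry. Proposition~\ref{peripheral} is the usual argument with
isolated components from~\cite{Osin0}. What we add is the observation that these
elementary arguments suffice when combined in one induction.

\section{Definitions and preliminaries}

\subsection{General notation}
An {\it exponential word} over a subgroup $K\leqslant G$ is an expression
$W=c_0h_1^{y_1}c_1\dots h_m^{y_m}c_m$ with $m\geqslant 0$, coefficients
$c_i,h_i\in K$ and distinct variables $y_i$. For $f\in K$ and $m\geqslant 1$, we
regard $W=f$ as an exponential equation over $K$, by moving $c_mf^{-1}$ to the
front. If $m=0$, then $W=f$ is simply true or false. Such equations can be removed
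from any disjunction of systems: delete the true ones, and delete each system
containing a false one. We do this without further mention.

All actions are isometric. When $G$ acts on a metric space $(S,d)$, we fix a point
$o\in S$ and put $|g|=d(o,go)$. Thus $|g^{-1}|=|g|$, $|gh|\leqslant|g|+|h|$ and
$d(go,ho)=|g^{-1}h|$. Neighborhoods are closed.

\subsection{Hyperbolic spaces and acylindrical actions}
A geodesic space $S$ is {\it $\delta$-hyperbolic} if in every geodesic triangle
each side is in the $\delta$-neighborhood of the union of the other two. Drawing
two diagonals shows that in a geodesic pentagon each side is in the
$3\delta$-neighborhood of the union of the other four.

An action of $G$ on $S$ is {\it acylindrical} if to each $\varepsilon>0$
correspond numbers $R,N$ such that, whenever $d(p,q)\geqslant R$, at most $N$
elements of $G$ move both $p$ and $q$ by at most $\varepsilon$.

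\subsection{Elliptic and loxodromic elements}
An element $g$ is {\it elliptic} if $\sup_k|g^k|<\infty$, and {\it loxodromic} if
$k\mapsto g^ko$ is a quasi-isometric embedding of $\Z$. For an acylindrical action
on a hyperbolic space we use three facts.

\begin{enumerate}
\item[(A1)] Every element is elliptic or loxodromic~\cite[Lemma 2.2]{Bowditch}.

\item[(A2)] A loxodromic element $g$ lies in a unique maximal virtually cyclic
subgroup $E_G(g)$, which is the commensurator of $\langle g\rangle$ in
$G$~\cite[Lemma 6.5, Corollary 6.6]{DGO}. In particular, if $g,h$ are loxodromic
and $uh^ju^{-1}\in\langle g\rangle$ for some $j\neq0$, then
$uE_G(h)u^{-1}=E_G(g)$.

\item[(A3)] For each loxodromic $g$ there is $\mu(g)\geqslant 0$ such that, for
all $k\in\Z$, any geodesic $[o,g^ko]$ and the set of points $g^jo$ with $j$ between
$0$ and $k$ lie in the $\mu(g)$-neighborhoods of each other. This is the stability
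of quasi-geodesics~\cite[III.H, Theorem 1.7]{BH}.
\end{enumerate}

\subsection{Relatively hyperbolic groups}
This subsection is needed only for Theorem~B. Let $G$ be hyperbolic relative to
$\{H_\lambda\}_{\lambda\in\Lambda}$ in the sense of~\cite[Definition 2.35]{Osin0}.
Let $X$ be any finite symmetric set which generates $G$ together with the
$H_\lambda$, and let $\Gamma$ be the Cayley graph of $G$ with respect to the
alphabet $X\sqcup\bigsqcup_\lambda H_\lambda$. An edge which starts at $w$ and is
labelled by a letter of $H_\lambda$ has {\it type} $(\lambda,wH_\lambda)$. Edges
labelled by letters of $X$ have no type.

\begin{enumerate}
\item[(R1)] The graph $\Gamma$ is hyperbolic~\cite[Corollary 2.54]{Osin0}, and $G$
acts on it acylindrically~\cite[Proposition 5.2]{Osin2}.

\item[(R2)] An element is elliptic on $\Gamma$ exactly when it has finite order or
is conjugate into some $H_\lambda$ (see~\cite[Theorem 4.25]{Osin0}
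and~\cite[Section 2]{Osin1}).

\item[(R3)] Let $H_\lambda(r)$ be the set of $h\in H_\lambda$ that are joined to
$1$ by a path of length at most $r$ with no edge of type $(\lambda,H_\lambda)$.
Then $H_\lambda(r)$ is finite for all $\lambda$ and $r$
(\cite[Proposition 4.28]{DGO}; compare~\cite[Lemma 2.27]{Osin0}).
\end{enumerate}

\section{Proof of Theorems A and B}

\begin{definition} (Block equations)
Let $s\geqslant1$ and let $K_1,\dots,K_s$ be subgroups of $G$, indexed modulo~$s$.
A {\it block equation} is an equation
\begin{equation}\label{block}
U_1V_1\dots U_sV_s=1,
\end{equation}
in which the {\it gaps} $U_i$ are exponential words over $G$, each {\it block}
$V_i$ is an exponential word over $K_i$, and no variable occurs twice. A block
equation with no blocks is an equation $U=1$ with a single gap $U$.

Each solution of~\eqref{block} gives an equality
\begin{equation}\label{rel}
u_1v_1\dots u_sv_s=1,\qquad u_i\in G,\quad v_i\in K_i.
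\end{equation}
For $F\subseteq G$, we call~\eqref{rel} {\it $F$-reducible} if for some $i$
\begin{enumerate}
\item[(a)] $v_i\in F$, or
\item[(b)] $s\geqslant2$, $u_i\in F$ and $u_iK_iu_i^{-1}=K_{i-1}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{step}
Suppose that for some finite set $F$, every solution of~\eqref{block} gives an
$F$-reducible equality. Then~\eqref{block} is equivalent to a finite disjunction
of pairs of independent equations with the following properties.
\begin{enumerate}
\item[(1)] The first equation is $V_i=f$ with $f\in K_i$, or $U_i=f$ with $f\in G$.
\item[(2)] The second is a block equation with $s-1$ blocks, each over one of
$K_1,\dots,K_s$. Its gaps are products of old gaps and constants, and the bases in
its blocks are conjugate to bases in old blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
We sort the solutions into finitely many cases, according to the index $i$, the
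alternative (a) or (b), and the element $f\in F$ that occurs in it. In each case we
may permute~\eqref{block} cyclically so that $i=s$.

In case (a) we have $f\in K_s$. Under the condition $V_s=f$,
equation~\eqref{block} is equivalent to $U_1f=1$ if $s=1$, and otherwise to
$$
(U_sfU_1)\,V_1\dots U_{s-1}V_{s-1}=1.
$$

In case (b) we have $fK_sf^{-1}=K_{s-1}$. Replacing each coefficient $c$ of $V_s$
by $fcf^{-1}$ gives a word $V_s'$ over $K_{s-1}$ with $fV_s=V_s'f$ identically.
Under the condition $U_s=f$, equation~\eqref{block} is therefore equivalent to
$$
(fU_1)\,V_1\dots U_{s-1}\,(V_{s-1}V_s')=1.
$$
Each of the resulting pairs implies~\eqref{block}, and each solution
of~\eqref{block} satisfies one of them.
\end{proof}

It remains to find the set $F$. Until the end of the proof of Theorem~A, the group
$G$ acts acylindrically on a $\delta$-hyperbolic space $S$.

\begin{lemma}\label{period}
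Given loxodromic elements $g,h$ and $D>0$, there are a finite set $B\subseteq G$
and $J\in\mathbb{N}$ with the following property. If $|u|\leqslant D$ and the
points $uho,\dots,uh^Jo$ lie in the $D$-neighborhood of $\langle g\rangle o$, then
$u\in B$ and $uE_G(h)u^{-1}=E_G(g)$.
\end{lemma}

\begin{proof}
By acylindricity there is $m\geqslant1$ such that only finitely many elements move
both $o$ and $h^mo$ by at most $2D$. For $k\in\Z$ put
$$
B_k=\{b\in G\mid |b|\leqslant D,\ |g^kbh^m|\leqslant D\}.
$$
If $b,c\in B_k$, then $b^{-1}c$ moves both $o$ and $h^mo$ by at most $2D$. So $B_k$
is finite. It is empty unless $|g^k|\leqslant 2D+|h^m|$, which holds for only
finitely many $k$. Hence $B=\bigcup_kB_k$ is finite. We set $J=\#B+m$.

Given $u$ as in the statement, choose integers $k_0=0,k_1,\dots,k_J$ such that the
elements $b_j=g^{k_j}uh^j$ satisfy $|b_j|\leqslant D$. Since
$b_{j+m}\in\langle g\rangle b_jh^m$, we have $b_j\in B$ for
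$0\leqslant j\leqslant\#B$. In particular $u=b_0\in B$, and $b_i=b_j$ for some
$i<j$. The latter says that $uh^{j-i}u^{-1}=g^{k_i-k_j}$, and (A2) applies.
\end{proof}

\begin{proposition}\label{polygon}
Let $h_1,\dots,h_s$ be loxodromic, $K_i=E_G(h_i)$, and $C>0$. There is a finite set
$F$ such that every equality~\eqref{rel} with $|u_1|,\dots,|u_s|\leqslant C$ is
$F$-reducible.
\end{proposition}

\begin{proof}
Write $K_i=\langle h_i\rangle T_i$ with $T_i$ finite. Increase $C$ so that it also
bounds $\delta$, all $|h_i|$, all $\mu(h_i)$, and $|t|$ for all
$t\in T_1\cup\dots\cup T_s$. Apply Lemma~\ref{period} with $D=5C$ to all pairs
$(h_{i-1},h_i^{\pm1})$. Let $B$ be the union of the resulting sets and $J$ the
largest of the resulting numbers. Put
$$
L=(2J+14)C,\qquad F=B\cup\{v\in K_1\cup\dots\cup K_s\mid |v|\leqslant L\}.
$$
The set $F$ is finite, since the $h_i$ are loxodromic and the $T_i$ are finite.
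Consider an equality~\eqref{rel} with all $|u_j|\leqslant C$ for which (a) fails.
Then $|v_j|>L$ for all $j$. In particular $s\geqslant 2$, since $u_1v_1=1$ would
give $|v_1|\leqslant C$. We prove (b).

\smallskip
{\it Step 1.} (A farthest vertex)
Put $w_1=1$ and $w_{j+1}=w_ju_jv_j$; by~\eqref{rel}, this is consistent modulo $s$.
Choose $i$ with $|w_i|$ maximal. Set $u=u_i$, $g=h_{i-1}$, and write
$$
v_{i-1}^{-1}=g^kt,\qquad v_i=h^lt',
$$
where $h=h_i^{\pm1}$, $l\geqslant0$ and $|t|,|t'|\leqslant C$. Consider the points
$$
z=w_i^{-1}o,\qquad p=g^ko,\qquad q=uh^lo.
$$
We have $d(z,p)=|w_{i-1}u_{i-1}t^{-1}|$, $d(z,q)=|w_{i+1}(t')^{-1}|$ and
$d(z,o)=|w_i|$. So for both $r=p$ and $r=q$, the choice of $i$ and the bound
$|v_j|>L$ give
$$
d(z,r)\leqslant d(z,o)+2C,\qquad d(o,r)>L-2C.
$$
By the triangle inequality, every point $y$ of a geodesic $[z,r]$ satisfies
$$
2d(o,y)\geqslant d(o,z)+d(o,r)-d(z,r)>L-4C.
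$$
Thus
\begin{equation}\label{far}
d(o,y)>(J+5)C\qquad\text{for all } y\in[z,p]\cup[z,q].
\end{equation}

\smallskip
{\it Step 2.} (The two sides at this vertex stay close)
Since $lC\geqslant|h^l|>L-C$, we have $l>J$. Let $1\leqslant j\leqslant J$. By
(A3), the point $uh^jo$ is within $C$ of the side $[uo,q]$ of a geodesic pentagon
with vertices $o,uo,q,z,p$. Hence it is within $C+3\delta\leqslant4C$ of a point
$y$ on one of the other four sides. Then
$$
d(o,y)\leqslant|uh^j|+4C\leqslant(J+5)C,
$$
so~\eqref{far} forces $y\in[o,uo]\cup[o,p]$. Both of these sides lie in the
$C$-neighborhood of $\langle g\rangle o$, the first because $|u|\leqslant C$ and
the second by (A3). Therefore $uh^jo$ lies in the $5C$-neighborhood of
$\langle g\rangle o$ for $j=1,\dots,J$. Lemma~\ref{period} gives
$u_i\in B\subseteq F$ and $u_iK_iu_i^{-1}=K_{i-1}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We prove the conclusion for every block equation in which the gaps have elliptic
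bases, the blocks have loxodromic bases, and each $K_i$ is $E_G(g_\ell)$ for some
loxodromic $g_\ell\in\{g_1,\dots,g_n\}$. By (A1), a cyclic permutation
of~\eqref{eq1} has this form, the blocks being the factors $g_\ell^{x_\ell}$ with
loxodromic base.

We use induction on the number $s$ of blocks. If $s=0$, the equation is elliptic.
Let $s\geqslant1$. Since the gaps have elliptic bases, there is $C>0$ such that
$|u_i|\leqslant C$ for every value $u_i$ of every gap $U_i$. By
Proposition~\ref{polygon}, we may apply Lemma~\ref{step}. In each resulting pair,
the first equation is loxodromic over some $E_G(g_\ell)$, or elliptic. The second
is independent of the first and is a block equation of the same kind with $s-1$
blocks. Rewriting it by induction completes the proof.
\end{proof}

\begin{remark}\label{extra}
In each system produced by the proof, every $x_j$ occurs exactly once, with a base
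conjugate to $g_j$.
\end{remark}

\begin{remark}
Apart from (A1) and (A2), acylindricity was used only in the first sentence of the
proof of Lemma~\ref{period}. That sentence is the WPD condition of~\cite{BF} for
$h$, and (A2) is proved in~\cite{DGO} for loxodromic WPD elements. So Theorem~A
holds for any action on a hyperbolic space in which each $g_j$ is either elliptic
or a loxodromic WPD element.
\end{remark}

Theorem~B requires an analogue of Proposition~\ref{polygon} for peripheral
subgroups, but only with fixed $u_i$.

\begin{proposition}\label{peripheral}
Let $G$ be hyperbolic relative to $\{H_\lambda\}_{\lambda\in\Lambda}$. Fix
$u_1,\dots,u_s\in G$ and subgroups $K_i=H_{\lambda(i)}$. There is a finite set $F$
such that every equality~\eqref{rel} with these $u_i$ is $F$-reducible.
\end{proposition}

\begin{proof}
Choose $X$ in subsection~2.4 to contain all $u_i$, and put
$$
F=\{u_1,\dots,u_s\}\cup H_{\lambda(1)}(2s)\cup\dots\cup H_{\lambda(s)}(2s).
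$$
This set is finite by (R3). An equality~\eqref{rel} gives a closed path
$p_1e_1\dots p_se_s$ in $\Gamma$, where the edge $p_i$ is labelled by $u_i\in X$
and the edge $e_i$ by $v_i\in H_{\lambda(i)}$. If $e_i$ is the only edge of its
type on some closed path of length at most $2s$, then translating its initial
vertex to $1$ shows that $v_i\in F$. So (a) holds if $e_1,\dots,e_s$ have distinct
types.

Otherwise take $i<j$ such that $e_i$ and $e_j$ have the same type and $j-i$ is
minimal. Then $K_i=K_j$, and the ends of the path $p_{i+1}e_{i+1}\dots e_{j-1}p_j$
lie in the coset of $K_i$ containing $e_i$. If $j=i+1$, this means that
$u_j\in K_j=K_{j-1}$, and (b) holds. If $j>i+1$, close this path by an edge of the
same type as $e_i$. By minimality, $e_{i+1}$ is the only edge of its type on the
resulting closed path, and (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem B]
By (R1) and Theorem~A, it suffices to rewrite each elliptic equation, in its own
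variables, as a finite disjunction of systems of independent finitary and
peripheral equations.

If the equation has a factor $g^x$ with $g$ of finite order, then for each
$f\in\langle g\rangle$ we split off the finitary equation $g^x=f$ and substitute
$f$ for $g^x$. Repeating this, we may assume by (R2) that every base has the form
$chc^{-1}$ with $h$ in some $H_\lambda$. Writing $(chc^{-1})^x=ch^xc^{-1}$, we get
a block equation with constant gaps and with blocks over peripheral subgroups. By
Proposition~\ref{peripheral}, Lemma~\ref{step} applies to it. In each resulting
pair, the first equation is over some $H_\lambda$ or has no variables, and the
second is of the same kind with one block fewer. Induction on the number of blocks
completes the proof.
\end{proof}

\section{Proof of Corollary C}

We follow the deduction in~\cite[Section 4]{BB}. By Remark~\ref{extra}, the
solution set of each system in Theorem~A is a product $N\times M$, where $N$ is
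given by the loxodromic equations and $M$ by the elliptic ones. The proof of
Theorem~B changes only the elliptic equations. Products of $\Z$-semilinear sets are
$\Z$-semilinear, so it remains to consider one equation $W(x)=1$, $x\in\Z^m$, over
an infinite virtually cyclic group.

Let $A$ be a normal infinite cyclic subgroup, of index $e$, and fix
$r\in\{0,\dots,e-1\}^m$. The $e$-th powers of the bases lie in $A$. Moving them to
the left gives $W(r+ey)=\varphi_r(y)W(r)$ for a homomorphism
$\varphi_r\colon\Z^m\to A$. Hence the solutions congruent to $r$ modulo $e$ form
the empty set or a coset of $e\ker\varphi_r$. \hfill$\Box$

\end{document}
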